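\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,bbm,tikz-cd,tcolorbox}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{ach}[thm]{Achtung!}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{structure*}{Structure}

\newcommand\Set{\mathbf{Set}}
\newcommand\Topoi{\mathrm{Topoi}}
\newcommand\BIon{\mathrm{BIon}}
\newcommand\OO{\mathbb{O}}
\newcommand\PP{\mathbb{P}}
\newcommand\pt{\mathsf{pt}}
\newcommand\ipt{\mathbbm{pt}}
\newcommand\ev{\mathsf{ev}}
\newcommand\ce{\mathcal{E}}
\newcommand\cf{\mathcal{F}}
\newcommand\cw{\mathcal{W}}
\newcommand\cx{\mathcal{X}}
\newcommand\cy{\mathcal{Y}}
\DeclareMathOperator{\colim}{colim}

\title{A Shortcut to Higher Topology}
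\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Di Liberti's idempotent $2$-adjunction between generalized bounded ionads and topoi, by filling one square with a diagonal. The proof covers all bounded ionads and yields an isomorphism of hom-categories. It omits a smallness clause from the original definition of morphism. We show that with this clause the unrestricted statement is false, and we determine the ionads for which the clause can be kept. They include all bounded ionads on small or accessible categories.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A space can be described starting from its points or starting from its opens, and the adjunction between topological spaces and locales compares the two descriptions. One dimension higher, locales become topoi and spaces become Garner's ionads \cite{Gar}. Since a topos may have a proper class of non-isomorphic points, Di Liberti \cite{THT} allowed ionads to have a large category of points, and arrived at the \textbf{categorified Isbell adjunction} $\OO\dashv\ipt$ between bounded ionads and topoi.

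The proof in \cite{THT} goes through a theory of bases and density comonads. It uses a criterion for boundedness (Prop.~2.3.3 there) and a device for generating morphisms (Prop.~2.4.1), the latter resting on \cite[Exa.~4.6]{Gar}. It then constructs separately the action of $\ipt$ on morphisms, the unit and the counit, and checks one of the two resulting composites.

Here all of this is replaced by one fact: \emph{the comparison functor $\ce\to\OO\ipt(\ce)$ is a left exact reflection}. Boundedness of $\ipt(\ce)$ follows at once. The transpose of a geometric morphism is the unique diagonal of a square which has this reflection on one side. Functoriality of $\ipt$, the unit and both triangle identities are then formal consequences, and idempotency takes a few more lines.

\subsection*{A correction}
The statement in \cite{THT} needs an amendment. A morphism of ionads is there required to pull back \emph{every} small copresheaf, open or not, to a small one. We call such morphisms \textbf{admissible}. Admissibility of the unit is not checked in \cite{THT}, and it can fail. In fact, with the definitions read literally, $\OO$ and $\ipt$ are not even biadjoint (Proposition~\ref{counter}). One can either drop the clause and keep all the objects, or keep the clause and discard exactly the objects whose unit violates it. We prove the theorem in both forms.

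\subsection*{Earlier work}
The theorem and the ionad of points are due to Di Liberti \cite{THT,thesis}, and we know of no other proof than his. Our tools are classical. The argument for Proposition~\ref{generate} is part of Beck's monadicity theorem \cite{Beck}, and between topoi it produces the surjection--inclusion factorization \cite[A4.2.10]{Ele}. The closest precedent is Garner's: he uses this argument for a presheaf topos and a set of points \cite[Rem.~3.3, Prop.~3.4]{Gar}, and he describes the maps into an ionad generated by a basis \cite[Exa.~4.6]{Gar}. Our diagonal is a strict form of the familiar fact that a reflection is a localization, and the exchange of variables that precedes it also proves the Scott adjunction of Di Liberti and Henry \cite[\S2.4]{GF}. What we add is the observation that these tools give the whole theorem, together with the analysis of admissibility.

In related directions, Fairbanks, Carlson and Spivak \cite{FCS} extend bases and continuous maps to arbitrary comonads, and Saadia \cite{Saa} obtains an analogous idempotent adjunction with virtual ultracategories in place of ionads. We use neither.

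\begin{structure*}
There are four sections.
\begin{enumerate}
\item[\S\ref{spaces}] We run the argument for spaces and locales, as a guide.
\item[\S\ref{ionads}] We give the definitions and prove the fact about comparison functors.
\item[\S\ref{adjunction}] We prove the main theorem, and then deal with admissibility.
\begin{tcolorbox}
\begin{thm*}[\ref{main} and \ref{tame}]
There is a strict $2$-adjunction
\[\OO:\BIon^+\leftrightarrows\Topoi:\ipt,\]
where $\BIon^+$ consists of all bounded ionads and all continuous maps. It restricts to admissible maps between those ionads whose unit is admissible. These include all bounded ionads on small or accessible categories.
\end{thm*}
\end{tcolorbox}
\item[\S\ref{sober}] We deduce \textbf{idempotency}.
\end{enumerate}
\end{structure*}

\subsection*{Notations and conventions}
Smallness refers to a fixed universe, and \emph{lex} means finite limit preserving. A \emph{reflection} is a functor with a fully faithful right adjoint. A \emph{topos} is a Grothendieck topos, that is, the codomain of a lex reflection from the presheaves on a small category. In $\Topoi$, a $1$-cell $g:\cf\to\ce$ is a lex cocontinuous functor $g^*:\ce\to\cf$, and $2$-cells are natural transformations between such functors. We write $\pt(\ce)$ for the category of lex cocontinuous functors $\ce\to\Set$.

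For a locally small category $X$, we write $\PP(X)\subseteq\Set^X$ for the full subcategory of \emph{small} copresheaves, the small colimits of representables. One calls $X$ \emph{(finitely) pre-cocomplete} if each small (finite) diagram has a small set of cocones through which all its cocones factor. The following standard facts serve only to control size.
\begin{enumerate}
\item[(S1)] $\PP(X)$ is locally small and closed in $\Set^X$ under small colimits \cite{DL}. If $X$ is (finitely) pre-cocomplete, it is also closed under small (finite) limits. Small categories and accessible categories are pre-cocomplete \cite[3.5, 3.7, 3.8]{AR}.
\item[(S2)] The category of points of a topos is accessible \cite[Cor.~4.3.2]{Bor}.
\item[(S3)] A cocontinuous functor from a topos to a locally small category has a right adjoint, by the special adjoint functor theorem \cite[V.8]{CWM}.
\end{enumerate}

\section{Spaces and locales}\label{spaces}

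This section only serves as motivation; see \cite[IX.1--3]{MM} for the classical theory. Let $F$ be a frame. Evaluation $F\to2^{\pt(F)}$ factors as a surjection $k$ followed by an inclusion $u$, and its image $\mathcal{O}(\pt F)$ is the topology on the set of points. Given a space $X$ and a frame map $g^*:F\to\mathcal{O}(X)$, exactly one function $f:X\to\pt(F)$ makes the outer square commute: $f(x)$ must send $a$ to the truth value of $x\in g^*a$.
\[\begin{tikzcd}[column sep=large]
F \ar[r,"g^*"] \ar[d,two heads,"k"'] & \mathcal{O}(X) \ar[d,hook]\\
\mathcal{O}(\pt F) \ar[r,"f^{-1}u"'] \ar[ur,dashed] & 2^X
\end{tikzcd}\]
The left side is surjective and the right side is injective, so there is a unique diagonal. Thus $f$ is continuous, and the adjunction is proved. Below, the surjection becomes a reflection and the injection becomes the forgetful functor from a category of coalgebras.

\section{Ionads}\label{ionads}

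\subsection{Definitions}

\begin{defn}[Ionad, {\cite[Def.~2.2.2]{THT}}]
A (generalized) \emph{ionad} $\cx=(X,I)$ consists of a locally small, finitely pre-cocomplete category $X$ and a lex comonad $I$ on $\PP(X)$. Its \emph{opens} are the $I$-coalgebras. They form a category $\OO\cx$, with forgetful functor $U_\cx:\OO\cx\to\PP(X)\subseteq\Set^X$. The ionad is \emph{bounded} when $\OO\cx$ is a topos.
\end{defn}

\begin{rem}[The forgetful functor]
We use two elementary properties of coalgebras for a lex comonad.
\begin{enumerate}
\item[(U1)] $U_\cx$ is conservative and creates small colimits and finite limits. Hence a functor $F$ into $\OO\cx$ is lex and cocontinuous exactly when $U_\cx F$ is.
\item[(U2)] Each isomorphism $U_\cx A\to S$ in $\Set^X$ lifts to exactly one isomorphism of $\OO\cx$ with domain $A$, by transport of the coalgebra structure.
\end{enumerate}
\end{rem}

\begin{defn}[Continuous and admissible maps]
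A \emph{continuous map} $\cx\to\cy$ is a pair of functors $f:X\to Y$ and $f^\sharp:\OO\cy\to\OO\cx$ such that
\[U_\cx f^\sharp=f^*U_\cy,\]
where $f^*:\Set^Y\to\Set^X$ is precomposition with $f$. It is \emph{admissible} if $f^*$ sends $\PP(Y)$ into $\PP(X)$. A $2$-cell $(f,f^\sharp)\Rightarrow(h,h^\sharp)$ is a natural transformation $f^\sharp\Rightarrow h^\sharp$.
\end{defn}

Bounded ionads and continuous maps form a $2$-category $\BIon^+$. By (U1) each $f^\sharp$ is lex and cocontinuous, so taking opens is a $2$-functor $\OO:\BIon^+\to\Topoi$.

\begin{ach}
Continuous maps are defined by Garner's condition \cite{Gar}. The morphisms of \cite[Def.~2.2.13]{THT} are the admissible ones, and we keep the name $\BIon$ for the $2$-category they form. One could also ask only for an isomorphism $U_\cx f^\sharp\cong f^*U_\cy$. By (U2), such a map is isomorphic to a strict one with the same $f$, so the hom-categories would only change by an equivalence.
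\end{ach}

\subsection{Generating ionads}

\begin{con}[The ionad generated by a functor]\label{gencon}
Let $\ce$ be a topos, let $X$ be locally small and finitely pre-cocomplete, and let $L:\ce\to\PP(X)$ be lex and cocontinuous. By (S3) it has a right adjoint $R$; call the unit $u$. The comonad $LR$ is lex, so $\cx=(X,LR)$ is an ionad. The \emph{comparison functor}
\[K:\ce\to\OO\cx,\qquad KE=(LE,Lu_E),\]
satisfies $U_\cx K=L$, and is therefore lex and cocontinuous.
\end{con}

\begin{prop}[After Beck]\label{generate}
The functor $K$ is a reflection, and $\cx$ is bounded. Moreover, $K$ is an equivalence if and only if $L$ is conservative.
\end{prop}
\begin{proof}
For a coalgebra $B=(A,\ a:A\to LRA)$, form the equalizer
\[\begin{tikzcd}
MB \ar[r,"m"] & RA \ar[r,shift left,"Ra"] \ar[r,shift right,"u_{RA}"'] & RLRA.
\end{tikzcd}\]
A map $h:LE\to A$ with transpose $\bar h:E\to RA$ is a coalgebra map $KE\to B$ exactly when $a\circ h=L\bar h$. After transposing, this reads $Ra\circ\bar h=u_{RA}\circ\bar h$, which says that $\bar h$ factors through $m$. So $K\dashv M$, and the counit $\epsilon_B:KMB\to B$ satisfies $a\circ\epsilon_B=Lm$.

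Since $L$ is lex, $Lm$ is an equalizer of $LRa$ and $Lu_{RA}$. The map $a$ is an equalizer of the same pair, split by the counits of $L\dashv R$ at $A$ and at $LRA$. Hence $\epsilon_B$ is invertible, and $M$ is fully faithful.

Lex reflections compose, so $\OO\cx$ is a topos. Finally, a reflection inverts the unit of its adjunction, so it is an equivalence if and only if it is conservative. By (U1), $K$ is conservative if and only if $L$ is.
\end{proof}

\section{Ionads and topoi}\label{adjunction}

\subsection{The adjunction}

\begin{con}[The ionad of points, {\cite[3.2.3]{THT}}]
For a topos $\ce$, consider the lex cocontinuous functor
\[\ev:\ce\to\Set^{\pt(\ce)},\qquad \ev(E)(p)=p(E).\]
By (S2), $\pt(\ce)$ is $\kappa$-accessible for some $\kappa$, and so pre-cocomplete. Filtered colimits of points are computed pointwise, so $\ev(E)$ preserves them. It is thus the left Kan extension of its restriction to the $\kappa$-presentable points, and hence small.

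We let $\ipt(\ce)$ be the ionad generated by $\ev:\ce\to\PP(\pt(\ce))$, which is bounded by Proposition~\ref{generate}. We let $\rho_\ce:\OO\ipt(\ce)\to\ce$ be the geometric morphism whose inverse image is the comparison functor $K$.
\end{con}

\begin{thm}[Categorified Isbell adjunction]\label{main}
For every bounded ionad $\cx$ and every topos $\ce$, the functor
\[\Phi=\rho_\ce\circ\OO(-):\BIon^+(\cx,\ipt(\ce))\to\Topoi(\OO\cx,\ce),\qquad (f,f^\sharp)\mapsto f^\sharp K,\]
is an isomorphism of categories. Hence there is a strict $2$-adjunction $\OO\dashv\ipt$ with counit $\rho$.
\end{thm}
\begin{proof}
Write $U$ for the forgetful functor of $\ipt(\ce)$. Let $\eta$ and $\epsilon$ be the unit and counit of $K\dashv M$, so that $\epsilon$ is invertible and $K\eta_E=\epsilon_{KE}^{-1}$. Given $g:\OO\cx\to\ce$, we first show that exactly one pair $(f,f^\sharp)$ makes both triangles below commute.
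\[\begin{tikzcd}[column sep=large,row sep=large]
\ce \ar[r,"g^*"] \ar[d,"K"'] & \OO\cx \ar[d,"U_\cx"]\\
\OO\ipt(\ce) \ar[r,"f^*U"'] \ar[ur,dashed,"f^\sharp" description] & \Set^X
\end{tikzcd}\]

\emph{Points.} Since $UK=\ev$, the outer square commutes if and only if
\begin{equation}\label{points}
f(x)(E)=(U_\cx g^*E)(x),
\end{equation}
on objects and arrows in both variables. The right side is lex and cocontinuous in $E$. So there is exactly one such functor $f:X\to\pt(\ce)$. Put $H=f^*U$, so that $U_\cx g^*=HK$.

\emph{Opens.} For each open $B$ of $\ipt(\ce)$, use (U2) to lift the isomorphism $H\epsilon_B:U_\cx g^*MB\to HB$ to an isomorphism
\[\theta_B:g^*MB\to f^\sharp B.\]
This defines $f^\sharp$ on objects, and we define it on arrows so that $\theta$ is natural. There is no other candidate: for any diagonal $F$, the natural isomorphism $F\epsilon:g^*M\Rightarrow F$ lifts $H\epsilon$, so it equals $\theta$ and $F=f^\sharp$.

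The lower triangle commutes because $U_\cx\theta=H\epsilon$. For the upper one, $U_\cx g^*\eta_E=(H\epsilon_{KE})^{-1}$. Thus $g^*\eta_E$ is invertible by (U1), and $\theta_{KE}=(g^*\eta_E)^{-1}$ by (U2). This gives $f^\sharp K=g^*$ on objects, and by naturality of $\eta$ also on arrows. So $\Phi$ is bijective on objects.

\emph{$2$-cells.} Let $(f,f^\sharp)$ and $(h,h^\sharp)$ be continuous maps $\cx\to\ipt(\ce)$, and let $\beta:f^\sharp K\Rightarrow h^\sharp K$. If $\alpha:f^\sharp\Rightarrow h^\sharp$ satisfies $\alpha K=\beta$, then naturality at $\epsilon_B$ forces
\[\alpha_B=h^\sharp\epsilon_B\circ\beta_{MB}\circ(f^\sharp\epsilon_B)^{-1}.\]
Conversely, this formula is natural in $B$, and it gives
\[\alpha_{KE}=(h^\sharp K\eta_E)^{-1}\circ\beta_{MKE}\circ f^\sharp K\eta_E=\beta_E.\]
So $\Phi$ is fully faithful.

We have shown that $(\ipt(\ce),\rho_\ce)$ represents the $2$-functor $\Topoi(\OO-,\ce)$. Such representations, one for each $\ce$, extend uniquely to a right $2$-adjoint with counit $\rho$ \cite[\S\S1.10--1.11]{Kel}.
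\end{proof}

\begin{rem}[The unit and the action on morphisms]
Taking $g$ to be the identity in \eqref{points}, we find that the unit $\lambda_\cx:\cx\to\ipt\OO\cx$ sends $x$ to the stalk functor $A\mapsto(U_\cx A)(x)$. Taking $g=k\circ\rho_\ce$ for $k:\ce\to\cf$, we find that $\ipt(k)$ sends $p$ to $pk^*$. These are the formulas of \cite[\S3.2]{THT}.
\end{rem}

\subsection{Admissibility}

The adjunction is now proved. This subsection determines how much of it lives in the smaller $2$-category $\BIon$.

\begin{prop}[Automatic admissibility]\label{auto}
If $X$ is pre-cocomplete, for instance small or accessible, then every continuous map $f:\cx\to\ipt(\ce)$ is admissible.
\end{prop}
\begin{proof}
Since $f^*$ preserves colimits, it suffices to treat a representable $\pt(\ce)(p,-)$. Choose a small dense full subcategory $C$ of $\ce$. Points are cocontinuous, so a morphism of points amounts to a natural transformation between their restrictions to $C$. Hence $\pt(\ce)(p,-)\cong\lim_{(c,s)}\ev(c)$, the limit being over the small category of elements of $p|_C$. Therefore
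\[f^*\big(\pt(\ce)(p,-)\big)\cong\lim_{(c,s)}f^*\ev(c)=\lim_{(c,s)}U_\cx f^\sharp Kc.\]
This is a small limit of small copresheaves, and so is small by (S1).
\end{proof}

\begin{defn}[Tame ionad]
A bounded ionad $\cx$ is \emph{tame} if $\lambda_\cx$ is admissible. Tame ionads span a full sub-$2$-category $\BIon_t$ of $\BIon$.
\end{defn}

By Proposition~\ref{auto}, every bounded ionad on a pre-cocomplete category is tame. This covers Garner's bounded ionads, every $\ipt(\ce)$, and the Scott ionads of accessible categories considered in \cite{THT}.

\begin{thm}[The adjunction for admissible maps]\label{tame}
For a bounded ionad $\cx$, the following conditions are equivalent.
\begin{enumerate}
\item $\cx$ is tame.
\item $\Phi:\BIon(\cx,\ipt(\ce))\to\Topoi(\OO\cx,\ce)$ is an isomorphism for all $\ce$.
\item The same functor is an equivalence for all $\ce$.
\end{enumerate}
In particular, there is a strict $2$-adjunction $\OO:\BIon_t\leftrightarrows\Topoi:\ipt$.
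\end{thm}
\begin{proof}
$(1)\Rightarrow(2)$. By Theorem~\ref{main}, each continuous map $\cx\to\ipt(\ce)$ has the form $\ipt(g)\circ\lambda_\cx$, and $\ipt(g)$ is admissible by Proposition~\ref{auto}. So the hom-categories in $\BIon$ and $\BIon^+$ coincide.

$(2)\Rightarrow(3)$ is clear.

$(3)\Rightarrow(1)$. Take $\ce=\OO\cx$ and an admissible $f$ with $\Phi(f)\cong1$. By \eqref{points}, the underlying functors of $f$ and $\lambda_\cx$ are isomorphic, so $\lambda_\cx$ is admissible.

The last assertion follows from (2), since every $\ipt(\ce)$ is tame.
\end{proof}

\begin{prop}[Tameness cannot be omitted]\label{counter}
There are a bounded ionad $\cw$ and a topos $\ce$ such that the categories $\BIon(\cw,\ipt(\ce))$ and $\Topoi(\OO\cw,\ce)$ are not equivalent.
\end{prop}
\begin{proof}
Let $\ce=\Set^\omega$ be the topos of sequences $E_0\to E_1\to\cdots$. Its points correspond to flat presheaves on the chain $\omega$ \cite[VII.5--6]{MM}, that is, to non-empty initial segments. So $\pt(\ce)$ is equivalent to the chain $p_0<p_1<\dots<p_\infty$, where $p_n(E)=E_n$ and $p_\infty(E)=\colim_nE_n$.

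Let $W$ be the large chain obtained by placing all small ordinals, in reverse order, above $\omega$:
\[0<1<2<\cdots\qquad\cdots<\alpha^*<\cdots<1^*<0^*.\]
It has finite colimits, so it is finitely pre-cocomplete. Define $L:\ce\to\Set^W$ by $LE(n)=E_n$ and $LE(\alpha^*)=\colim_nE_n$. This functor is lex, cocontinuous and conservative. It sends $\omega(n,-)$ to $W(n,-)$, so it lands in $\PP(W)$. By Proposition~\ref{generate}, it generates a bounded ionad $\cw$ whose comparison functor $\Set^\omega\to\OO\cw$ is an equivalence. Consequently
\[\Topoi(\OO\cw,\ce)\simeq\Topoi(\Set^\omega,\ce)\cong\pt(\ce)^\omega\]
is equivalent to the poset of non-decreasing sequences $s:\omega\to\omega\cup\{\infty\}$. It has uncountably many isomorphism classes.

By \eqref{points}, a continuous map $f:\cw\to\ipt(\ce)$ in the class of $s$ has $f(n)\cong p_{s(n)}$ and $f(\alpha^*)\cong\colim_np_{s(n)}$. Suppose that $s$ is not eventually constant. Then its values are finite and unbounded, so $f(\alpha^*)\cong p_\infty$. The copresheaf $\pt(\ce)(p_\infty,f-)$ is therefore empty at every $n$ and non-empty at every $\alpha^*$. If it were a small colimit of representables $W(w_i,-)$, each $w_i$ would have the form $\alpha_i^*$. The colimit would then be empty at $\beta^*$ for any ordinal $\beta$ exceeding all the $\alpha_i$, a contradiction. So $f$ is not admissible.

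Only countably many sequences are eventually constant. By Theorem~\ref{main}, $\BIon(\cw,\ipt(\ce))$ thus has only countably many isomorphism classes.
\end{proof}

\section{Sobriety and enough points}\label{sober}

\subsection{Idempotency}

We finish by recovering \cite[Thm.~4.0.3 and 4.0.4]{THT}. The statements and proofs can be read in either $\BIon^+$ or $\BIon_t$. Recall that a topos has \emph{enough points} when its points are jointly conservative, and that $\cx$ is \emph{sober} when $\lambda_\cx$ is an equivalence.

\begin{thm}[Fixed topoi]\label{enough}
For a topos $\ce$, the following conditions are equivalent.
\begin{enumerate}
\item $\ce$ has enough points.
\item $\rho_\ce$ is an equivalence.
\item $\ce\simeq\OO\cx$ for some bounded ionad $\cx$.
\end{enumerate}
\end{thm}
\begin{proof}
Condition (1) says that $\ev$ is conservative, so it is equivalent to (2) by Proposition~\ref{generate}. Clearly (2) implies (3). For any bounded ionad $\cx$, the stalk functors $A\mapsto(U_\cx A)(x)$ are jointly conservative points of $\OO\cx$ by (U1), so (3) implies (1).
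\end{proof}

\begin{thm}[Fixed ionads]
A bounded ionad is sober if and only if it is equivalent to some $\ipt(\ce)$. The adjunction is thus idempotent, and it restricts to a biequivalence between sober ionads and topoi with enough points.
\end{thm}
\begin{proof}
A sober $\cx$ is equivalent to $\ipt\OO\cx$. For the converse, by $2$-naturality of $\lambda$ we may assume that $\cx=\ipt(\ce)$. Put $r=\ipt(\rho_\ce)$. The triangle identities give
\[\rho_{\OO\cx}\circ\OO\lambda_\cx=1\qquad\text{and}\qquad r\circ\lambda_\cx=1.\]
By the first identity and Theorem~\ref{enough}, $\OO\lambda_\cx$ is an equivalence. By the second, $\OO r$ is a pseudo-inverse of it, so $\OO(\lambda_\cx\circ r)\cong1$. By the definition of $2$-cells of ionads, this is an isomorphism $\lambda_\cx\circ r\cong1$. Hence $\lambda_\cx$ is an equivalence. Together with Theorem~\ref{enough}, this gives the last assertion.
\end{proof}

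\end{document}
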